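\documentclass[onecolumn]{revtex4}

\usepackage{amsmath,amssymb}
\usepackage{bm}

\begin{document}

\title{\Large Non-adiabatic collapse of a quasi-spherical radiating star with no Killing vector}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $(n+2)$-dimensional Szekeres metric is studied as the interior of a radiating star with isotropic pressure and heat flux in an arbitrary direction. Wherever the flow has shear and the shells are not concentric, the field equations reduce, with no further ansatz, to two equations in two variables. The displacements of the shells remain arbitrary. Any radiating Robinson--Trautman exterior is shown to reduce to Vaidya's, and the boundary pressure must equal the radial heat flux, contrary to an earlier claim. We construct stars with a regular centre and no Killing vector which obey the energy conditions and collapse to a black hole. Their heat flux is incompatible with Eckart's law, but for small displacements it obeys a Maxwell--Cattaneo law with positive coefficients.
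\end{abstract}

\maketitle

\section{\normalsize\bf{Introduction}}

A collapsing star loses energy, and it is never exactly spherical. A relativistic model with both features needs an interior without symmetry through which heat flows, an exterior which carries the radiation away, and a junction between them with no surface layer.\\

The dust ball of Oppenheimer and Snyder [1] has been generalized in each of these directions separately. (i) Santos [3] joined a heat conducting sphere to the exterior of Vaidya [2] and found that the boundary pressure equals the heat flux. Many spherical models have followed, with geodesic or accelerated flow (see [4--6] and, for recent work, [7]). (ii) Szekeres [8] found dust solutions made of non-concentric shells, and Szafron [9] added a homogeneous pressure. In general these have no Killing vector [10], yet Bonnor [11] showed that a Szekeres dust ball can be joined to the Schwarzschild vacuum. Heat flux has been introduced in the Szekeres class II, which is used in cosmology, by Goode [12] and more recently by N\'ajera, Sussman and collaborators (see [13]).\\

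Debnath, Nath and Chakraborty [14] proposed to combine (i) and (ii) in class I, the class which contains stars, and they later included charge [15]. They assumed a separable form for one metric function. As they observed, their equations then remove the angular dependence of $g_{rr}$ and allow only radial heat flow, so that the shells of their radiating solution are concentric. They also concluded that the boundary can radiate at zero pressure. To our knowledge, no heat conducting star with isotropic pressure, a regular centre and no Killing vector has so far been joined to a Vaidya exterior. Here we construct such stars in every dimension, after classifying all interiors of the form considered in [14]. The field equations are reduced in section II. Section III treats the junction conditions and corrects the boundary relation of [14]. The stars are constructed in section IV, together with their physical and thermodynamical properties, and section V is a discussion.

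\section{\normalsize\bf{General solution in Szekeres model with heat flux}}

We take the interior $V^-$ to have the metric
\begin{equation}\label{met}
ds_-^2=-dt^2+e^{2\alpha}dr^2+e^{2\beta}\sum_{i=1}^n dx_i^2,\qquad n\ge2,\qquad \beta'>0,
\end{equation}
where $\alpha$ and $\beta$ are smooth functions of all the co-ordinates. A dot denotes $\partial_t$ and a prime $\partial_r$. The field equations are
\begin{equation}\label{efe}
G_{\mu\nu}+\Lambda g_{\mu\nu}=T_{\mu\nu}=(\rho+p)u_\mu u_\nu+pg_{\mu\nu}+q_\mu u_\nu+q_\nu u_\mu ,
\end{equation}
with $u=\partial_t$ and $q_\mu u^\mu=0$. We call the surfaces of constant $t$ and $r$ \emph{shells}. Let $e_1=e^{-\alpha}\partial_r$, let $e_A$ be an orthonormal frame of a shell, and put
$$
F=e^{-\beta},\qquad U=e^{\alpha-\beta},\qquad H=\dot\beta,\qquad \sigma=\dot\alpha-\dot\beta,\qquad \chi=\beta'e^{-\alpha}=-F'/U .
$$
Thus $\sigma$ measures the shear, and $\chi\delta_{AB}$ is the extrinsic curvature of a shell within its time slice. We write $\nabla$, $\Delta$, $\hat R_{AB}$ and $n(n-1)K$ for the connection, Laplacian, Ricci tensor and scalar curvature of a shell. The Ricci tensor of a time slice is
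\begin{align*}
\bar R_{11}&=-n(e^{-\alpha}\chi'+\chi^2)-e^{-\alpha}\Delta e^{\alpha},\qquad \bar R_{1A}=-(n-1)\nabla_A\chi,\\
\bar R_{AB}&=\hat R_{AB}-e^{-\alpha}\nabla_A\nabla_Be^{\alpha}-(e^{-\alpha}\chi'+n\chi^2)\delta_{AB}.
\end{align*}
The spatial components of the space-time Ricci tensor follow by adding $\ddot\alpha+\theta\dot\alpha$ to $\bar R_{11}$ and $(\ddot\beta+\theta\dot\beta)\delta_{AB}$ to $\bar R_{AB}$, where $\theta=\dot\alpha+n\dot\beta$. Hence the pressure is isotropic if and only if
\begin{gather}
\chi=\chi(t,r),\label{i1}\\
(n-1)F^{\circ}_{ij}/F=U^{\circ}_{ij}/U,\label{i2}\\
\dot\sigma+\theta\sigma=(n-1)\left[e^{-\alpha}\chi'+\tfrac1n e^{-\alpha}\Delta e^{\alpha}+K\right].\label{i3}
\end{gather}
Here $F^\circ_{ij}$ is the trace-free part of $\partial_{x_i}\partial_{x_j}F$. For (\ref{i2}) we have used that the trace-free parts of $\hat R_{ij}$ and $e^{-\alpha}\nabla_i\nabla_je^\alpha$ are $(n-2)F^\circ_{ij}/F$ and $U^\circ_{ij}/U-F^\circ_{ij}/F$.

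The conformal variation of the scalar curvature gives $K'=-2K\beta'-\frac2n\Delta\beta'$. Since $\beta'=\chi e^\alpha$ and $\sigma=\dot U/U$, equation (\ref{i3}) becomes
\begin{equation}\label{i4}
\partial_t\left(F^{-(n+1)}\dot U\right)+SF^{-n}=0,\qquad S=\frac{(n-1)(K-\chi^2)'}{2\chi}.
\end{equation}
The remaining field equations only define the matter variables. With $q=q_\mu e_1^\mu$ and ${\cal M}=\frac12(H^2+K-\chi^2)$ they read
\begin{gather}
p=\Lambda-n\dot H-\tfrac12n(n+1)H^2-\tfrac12n(n-1)(K-\chi^2),\label{p}\\
q=n(\dot\chi+H\chi),\qquad q_{x_i}=\sigma\alpha_{x_i}+\dot\alpha_{x_i}+(n-1)H_{x_i},\label{q}\\
\rho=-\Lambda+n(n+1){\cal M}+n{\cal M}'/\beta'-Hq/\chi .\label{rho}
\end{gather}
In (\ref{q}), $q_{x_i}$ is a covariant component of the heat flux, and the other subscripts are derivatives. Our $q$ is the quantity $qe^\alpha$ of [14].\\

Multiplying (\ref{i2}) by $F'=-\chi U$ and using (\ref{i1}), we find
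$$
\left(F^{1-n}F^\circ_{ij}\right)'=0 .
$$
So if $F^\circ_{ij}$ vanishes on one shell, it vanishes on all shells at that time. In section III we show, independently of what follows, that the junction conditions enforce this on the boundary shell. We therefore take $F^\circ_{ij}=U^\circ_{ij}=0$. This means that for each $(t,r)$ the functions $F$ and $U$ lie in
$$
{\cal Q}=\text{span}\{1,x_1,\dots,x_n,|x|^2\}.
$$
For $F=A|x|^2+B\cdot x+C$ one has $K=4AC-|B|^2$. Hence $K$ and $S$ depend on $t$ and $r$ only, and the last remaining equation (\ref{i4}) is
\begin{equation}\label{fac}
(n+1)\dot F\dot U=F(\ddot U+SF).
\end{equation}

Each of the four factors in (\ref{fac}) is a linear form in $\xi=(1,x,|x|^2)\in\mathbb R^{n+2}$. The difference of the two sides is thus a quadratic form which vanishes at all such $\xi$. The polynomials $1$, $x_i$, $x_ix_j$ $(i\le j)$, $x_i|x|^2$ and $|x|^4$ are linearly independent, so this form is a multiple of the Lorentzian form $\sum_i\xi_i^2-\xi_0\xi_{n+1}$. It also vanishes on the subspace $F=\dot F=0$, whose dimension is at least $n\ge2$. A Lorentzian form does not vanish on any plane, so the multiple is zero. Therefore (\ref{fac}) is an identity between products of linear forms, and by unique factorization either $\dot F$ or $\dot U$ is a multiple of $F$. There are two cases.\\

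$(a)$ On the open set of $(t,r)$ where $\dot F$ is not a multiple of $F$, we have $\dot U=\vartheta(t,r)F$. Then (\ref{fac}) gives $n\vartheta\dot F=(\dot\vartheta+S)F$, so $\vartheta=S=0$ and the flow is shear-free. By the Gauss--Codazzi equations and $S=0$, the time slices have constant curvature $K-\chi^2$. As $\dot U=0$, they are conformal to one another. So there are local comoving co-ordinates $y\in\mathbb R^{n+1}$ in which
\begin{equation}\label{cf}
ds_-^2=-dt^2+\left[a_0(t)+a_1(t)\cdot y+a_2(t)|y|^2\right]^{-2}|dy|^2 .
\end{equation}
For $n=2$ these metrics belong to the known conformally flat family of [16].\\

$(b)$ On any open set where $\dot F$ is a multiple of $F$, and in particular wherever there is shear, we may write
\begin{equation}\label{sz}
e^\beta=\frac{R(t,r)}{E(r,x)},\qquad e^\alpha=\frac{R'-RE'/E}{D(t,r)},\qquad E=A(r)|x|^2+B(r)\cdot x+C(r).
\end{equation}
Here $D=R\chi$ and $K=k(r)/R^2$, with $k=4AC-|B|^2$. This is the form which was assumed in [14], with $f=-k$. Now define
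$$
h=\dot D/D,\qquad j=R^{n+1}\dot D/D^2 .
$$
Since $U=E\beta'/D$, we have $R^{n+1}\dot U=E(R^{n+1}H'/D-j\beta')$. Equation (\ref{i4}) then reads
$$
-\beta'\,\partial_tj-2jH'+\frac{R^{n+1}}{D}\left[\dot H'+(n+1)HH'+\frac{n-1}{2}(K-\chi^2)'\right]=0 .
$$
By (\ref{p}) the square bracket is $-p'/n$, and so
\begin{equation}\label{master}
p'+2nhH'+\frac{nD}{R^{n+1}}\left(\frac{R'}{R}-\frac{E'}{E}\right)\partial_tj=0 .
\end{equation}

The only quantity in (\ref{master}) which can depend on $x$ is $E'/E$. We call a shell \emph{eccentric} if it does. On an interval of $r$ without eccentric shells the metric has spherical, plane or hyperbolic symmetry, and (\ref{master}) is the usual isotropy condition. On an eccentric shell it splits into the two equations
\begin{equation}\label{red}
\dot D=\frac{j(r)D^2}{R^{n+1}},\qquad p'=-2n\,\frac{\dot D}{D}\left(\frac{\dot R}{R}\right)',
\end{equation}
where
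\begin{equation}\label{pR}
p=\Lambda-n\frac{\ddot R}{R}-\frac{n(n-1)}{2R^2}\left(\dot R^2+k-D^2\right).
\end{equation}
The shear and the heat flux are
\begin{equation}\label{flux}
\sigma=\frac{H'}{\beta'}-h,\qquad q=\frac{n\dot D}{R},\qquad q_{x_i}=-h\,\partial_{x_i}\ln\beta' .
\end{equation}
We have thus obtained the following.\\

{\bf Result 1.} {\it Let (\ref{met}) solve (\ref{efe}), with $F\in{\cal Q}$ on one shell at each time. Then near every point of an open dense set the metric is either the shear-free metric (\ref{cf}), or a metric with spherical, plane or hyperbolic symmetry, or of the form (\ref{sz}) with $R$ and $D$ obeying (\ref{red}). Conversely, each solution of (\ref{red}) solves (\ref{efe}) for every $E$ with $4AC-|B|^2=k$ and $\beta'>0$.}\\

For $j=0$ we recover the Szekeres--Szafron solutions. For $j\neq0$ the pressure is inhomogeneous, and heat flows along the eccentric shells as well as across them. The constancy of $j$ in time is the conservation law for this tangential momentum, since $p$ is uniform on each shell. The first of equations (\ref{red}) replaces the relation $R\dot D=fe^{-2\alpha}$ of [14], which excludes either the heat flux or the eccentricity.

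\section{\normalsize\bf{Junction conditions and their consequences}}

The interior has no symmetry, so we assume none for the exterior $V^+$. We take any Robinson--Trautman space-time with aligned pure radiation [17],
\begin{gather}
ds_+^2=-\Phi\,dv^2-2\,dv\,dz+z^2P(v,\phi)^{-2}\gamma_{ij}(\phi)\,d\phi^id\phi^j,\label{rt}\\
\Phi=\hat k-2z\,\partial_v\ln P-\frac{2m(v)}{z^{n-1}}-\lambda z^2,\qquad \lambda=\frac{2\Lambda}{n(n+1)} .\nonumber
\end{gather}
Here $n(n-1)\hat k$ is the scalar curvature of $P^{-2}\gamma$, which is an Einstein metric if $n\ge3$. The source is $T_{\mu\nu}=\epsilon\,\ell_\mu\ell_\nu$, with $\ell=\partial_z$ and $\ell_\mu dx^\mu=-dv$. This class contains exteriors with gravitational waves and the recoiling rocket of Kinnersley [18]. The Vaidya metrics are the members with $\partial_vP=0$ and $P^{-2}\gamma$ of constant curvature.

The boundary $\Sigma$ is $r=r_\Sigma$ in $V^-$, and its location in $V^+$ is left free. We suppose that it radiates, which means that $\epsilon\ne0$ and $\ell\cdot e_1>0$ on $\Sigma$. The junction conditions [19] are the continuity of (i) the induced metric and (ii) the extrinsic curvature $K_{ab}$. From the interior,
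\begin{equation}\label{Km}
K(u,u)=K(u,e_A)=0,\qquad K(e_A,e_B)=\chi\delta_{AB}.
\end{equation}

By the Gauss--Codazzi equations, (i) and (ii) imply that $T^\mu{}_\nu e_1^\nu$ is continuous, that is,
$$
p\,e_1+q\,u=\epsilon\,(\ell\cdot e_1)\,\ell .
$$
So $\ell$ is a positive multiple of $u+e_1$, and
\begin{equation}\label{pq}
p_\Sigma=q_\Sigma\neq0 .
\end{equation}
Since $\ell$ is orthogonal to the shells of $\Sigma$, we have $v=v(t)$ there, and $\ell=\dot v(u+e_1)$.

In the metric (\ref{rt}) one has $\nabla_\ell\ell=0$ and $\nabla_{\partial_i}\ell=\partial_i/z$, where $\partial_i=\partial/\partial\phi^i$ and $\nabla$ now denotes the space-time connection. Because $e_A(v)=0$, this gives
$$
\dot v\,\nabla_{e_A}(u+e_1)=\nabla_{e_A}\ell=z^{-1}\left[e_A-e_A(z)\,\ell\right].
$$
Taking the scalar products with $u$ and $e_B$ and using (\ref{Km}), we get
\begin{equation}\label{zv}
e_A(z)=0,\qquad \dot v\,(H+\chi)=1/z .
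\end{equation}
Hence $z=z(t)$ on $\Sigma$, and by (\ref{i1}) $H$ is uniform on each boundary shell.

The boundary shells are therefore surfaces of constant $v$ and $z$. As $u$ is orthogonal to them, $u=\dot v\,\partial_v+\dot z\,\partial_z$. It follows that
$$
H=\dot z/z-\dot v\,\partial_v\ln P,\qquad \Phi\dot v^2+2\dot v\dot z=1 .
$$
The first relation shows that $\partial_v\ln P$ is independent of $\phi$, and the second then shows the same for $\hat k$. A change $v\to\tilde v(v)$, with $z$ rescaled so as to preserve $dv\,dz$ up to a multiple of $dv^2$, now makes $\partial_vP=0$. The metric $P^{-2}\gamma$ has constant curvature: for $n=2$ because $\hat k$ is constant, and for $n\ge3$ because it is Einstein and, like the shells, conformally flat. Thus the exterior is Vaidya's.

For $n\ge3$ it follows that $F^\circ_{ij}=0$ on $\Sigma$. For $n=2$ the same holds after a conformal change of the $x_i$ which is independent of $t$ and $r$. This is the hypothesis used in section II. On $\Sigma$ we may now write $F=E/R$ with $R=z$ and $k=\hat k$. The last relations then give
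\begin{equation}\label{jun}
z=R,\qquad \dot v=\frac1W,\qquad m=\frac12R^{n-1}\left(\dot R^2+k-D^2-\lambda R^2\right),\qquad W\equiv\dot R+D>0 .
\end{equation}

Conversely, take an interior (\ref{sz}) with $W>0$ on $\Sigma$, and define a Vaidya exterior with $\hat k=k(r_\Sigma)$ by (\ref{jun}). Then $\Phi=D^2-\dot R^2$ on $\Sigma$, and the induced metrics agree. The outward normal is $-\dot v\,\partial_v+D\,\partial_z$, so $K(e_A,e_B)=(D/R)\delta_{AB}$ and $K(u,e_A)=0$, as in (\ref{Km}). Finally, $K(u,u)$ vanishes exactly when the $v$ component of the acceleration of $u$ does. By (\ref{pR}) and (\ref{flux}) this component is
\begin{equation}\label{acc}
\ddot v-\tfrac12\Phi_z\dot v^2=-\dot v^2\left[\dot W+\frac{(n-1)m}{R^n}-\lambda R\right]=\frac{R\,\dot v^2}{n}\,(p-q).
\end{equation}
No condition is placed on $E'$ or on the tangential heat flux. Hence we have\\

{\bf Result 2.} {\it If a solution (\ref{met}) of (\ref{efe}) is joined across a radiating boundary $r=r_\Sigma$ to an exterior (\ref{rt}), then $p_\Sigma=q_\Sigma$, $F\in{\cal Q}$, and the region swept by the outgoing rays is a Vaidya space-time. Conversely, any solution (\ref{sz}) with $p=q$ and $W>0$ on $\Sigma$ is joined to a Vaidya exterior by (\ref{jun}), however eccentric its shells are.}\\

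The relation found in [14] for a plane symmetric exterior is $p_\Sigma=q_\Sigma+\frac12n(n-1)f/R^2$. For that exterior, condition (i) requires $f(r_\Sigma)=-\hat k=0$. So the additional term is absent, and a boundary at zero pressure does not radiate.\\

Differentiating $m$ and using (\ref{acc}), we obtain $\dot m=-R^{n-1}W\dot D$. The luminosity at infinity and the boundary red-shift are therefore
\begin{equation}\label{lum}
L_\infty=-\frac{dm}{dv}=\left[\frac{jD^2W^2}{R^2}\right]_\Sigma,\qquad Z_\Sigma=\frac1W-1 .
\end{equation}
With concentric shells, $j_\Sigma$ may vary with time. If the boundary shell is eccentric then $j_\Sigma$ is constant, and the boundary obeys the closed system
\begin{equation}\label{ode}
\dot R=W-D,\qquad \dot D=\frac{j_\Sigma D^2}{R^{n+1}},\qquad \dot W=\lambda R-\frac{n-1}{2R}\left(k+W^2-2WD-\lambda R^2\right).
\end{equation}
Thus the eccentricity leaves the exterior symmetric, but it fixes the whole light curve in terms of $j_\Sigma$ and three initial values.

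\section{\normalsize\bf{Physical conditions and thermodynamical relations for a star without symmetry}}

We now take $k=1$ and $r_\Sigma=1$. To control the centre we describe $E$ by non-concentric spheres in Euclidean space, a picture familiar from the dust case [20]. Let $c(r)=w(r^2)$, where $w$ is a smooth curve in $\mathbb R^{n+1}$ and $|c'|<1$ on $[0,1]$. The spheres
$$
y=c(r)+r\omega,\qquad |\omega|=1,\qquad 0\le r\le1,
$$
are nested and fill a ball. Put $N=1+c'\cdot\omega>0$. The derivative of $|y-w(r^2)|^2-r^2$ with respect to $r^2$ is $-N$, so $r^2$ is a smooth function of $y$ on the whole ball. So is $N=1+2w_1\cdot(y-w)$, where $w_1$ and $w_2$ denote the first two derivatives of $w$.

Let $x$ be stereographic co-ordinates on the outer sphere, carried inwards along the orthogonal trajectories. Along these $y'=N\omega$, so $r\omega'=(c'\cdot\omega)\omega-c'$ and
\begin{equation}\label{Np}
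rN'=rc''\cdot\omega+(c'\cdot\omega)^2-|c'|^2=N(N-1)+r^2Y,\qquad Y=4w_2\cdot(y-w)-4|w_1|^2 .
\end{equation}
The spheres are umbilic, so the trajectories map them conformally onto one another. Hence $|dy|^2=N^2dr^2+r^2E^{-2}|dx|^2$, with $1-rE'/E=N$. Section II, applied to flat space-time, shows that $E\in{\cal Q}$, with $k=1$.

With this $E$ we write
$$
R=ra,\qquad D^2=1-r^2b,\qquad j=r^{n+3}J,\qquad s\equiv r\beta'=N+ra'/a,
$$
where $a(t,r)$, $b(t,r)$ and $J(r)$ are even in $r$. The metric (\ref{sz}) becomes
\begin{equation}\label{cart}
ds_-^2=-dt^2+a^2|dy|^2+a^2\left(\frac{s^2}{D^2}-N^2\right)dr^2 .
\end{equation}
The bracket is $r^2$ times a smooth function of $(t,y)$, and $4r^2dr^2=[d(r^2)]^2$. So (\ref{cart}) is a smooth Lorentzian metric, including at the centre, as long as $a$, $D$ and $s$ are positive.\\

Equations (\ref{red}) and (\ref{pR}), together with the boundary condition $p=q$, are equivalent to
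\begin{gather}
\dot a=aH,\qquad \dot b=-\frac{2JD^3}{a^{n+1}},\qquad \dot H=-\frac{n+1}{2}H^2-\frac{(n-1)b}{2a^2}+\frac{\Lambda-p}{n},\label{ev}\\
p=\left[\frac{nJD^2}{a^{n+2}}\right]_{r=1}+2n\int_r^1hH'\,dr,\qquad h=\frac{r^2JD}{a^{n+1}} .\label{pint}
\end{gather}
The curve $c$ does not appear in these equations.

Let $J$ and the initial values of $a,b,H$ be even and real analytic on $[-1,1]$, with $a>0$ and $r^2b<1$. Choose a thin convex complex neighbourhood of $[-1,1]$, symmetric about both axes. Let ${\cal B}$ be the Banach algebra of even holomorphic functions on it which are real on the real axis, with norm $\sup|f|+\sup|f'|$. The map $(f,g)\mapsto\int_r^1fg'\,dr$ is bounded and bilinear from ${\cal B}\times{\cal B}$ to ${\cal B}$, so no derivative is lost in (\ref{pint}). Hence (\ref{ev}) is an ordinary differential equation in ${\cal B}^3$. Its right side is analytic on the open set where the real parts of $a$ and $1-r^2b$ have positive lower bounds.

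Picard's theorem gives a unique local solution, analytic in $(t,r)$. Moreover, if a solution exists on $[0,t_1]$, then so do all those with nearby data and nearby $J$, and they depend analytically on these. Combining this with Results 1 and 2, we get\\

{\bf Result 3.} {\it Choose any such data, any such $J$ and any curve $c$ as above, with $s>0$ and $W_\Sigma>0$ initially. For some time interval there is a unique analytic solution of (\ref{ev}), (\ref{pint}). It defines a star (\ref{cart}) with a regular centre and a Vaidya exterior, which loses mass if $J(1)>0$. No smallness of $J$ is needed.}\\

The same argument applies to $C^m$ data with $m\ge1$. It also applies to $(R,H,D)$ with any $k(r)$ on an interval where $R>0$, which covers the plane and hyperbolic boundaries.\\

We next follow a star through its collapse. Let $\Lambda=0$, let $J$ be a positive constant, and start from rest:
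\begin{equation}\label{data}
a=1,\qquad H=0,\qquad b=b_0(r)=\mu(1-\eta r^2),\qquad 0<\mu<1,\quad \eta>0 .
\end{equation}
For the curve we require
\begin{equation}\label{cc}
\max_{[0,1]}\left(|c'|+\tfrac12r|c''|\right)<1 .
\end{equation}
By (\ref{Np}), the functions $N$ and $2N-rN'$ then have positive lower bounds, and $N$ and $rN'$ are bounded.

For $J=0$ the solution is dust, with $p=0$, $b=b_0$ and $a={\cal A}(\zeta)$, where $\zeta=\sqrt{b_0}\,t$. The function ${\cal A}$ decreases from $1$ to $0$ according to ${\cal A}_\zeta^2={\cal A}^{1-n}-1$. Its logarithmic derivative ${\cal H}={\cal A}_\zeta/{\cal A}$ satisfies ${\cal H}(0)=0$ and, by (\ref{ev}), ${\cal H}_\zeta<0$. Fix $t_1$ such that $0<{\cal A}(\sqrt\mu\,t_1)^{n-1}<\mu$. For $\eta=J=0$ we then have $W_\Sigma(t_1)<0$. We choose first $\eta$ and then $J$ so small that this inequality persists, that the solution exists on $[0,t_1]$ with $a,D,s>0$, and that the following estimates hold.\\

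(i) \emph{Pressure.} For $J=0$ we have $H=\sqrt{b_0}\,{\cal H}(\zeta)$, so
$$
\frac{H'}{rt}=-\mu\eta\left({\cal H}/\zeta+{\cal H}_\zeta\right)>0
$$
on the closed rectangle $[0,t_1]\times[0,1]$. For every $J$ the function $H$ is even in $r$ and vanishes at $t=0$, so $H'/(rt)$ is continuous in $(t,r,J)$. It is therefore positive for small $J$. Then (\ref{pint}) gives $p\ge p_\Sigma>0$ everywhere, and $p'=-2nhH'<0$ for $t,r>0$. Also $p$ and $p'/r$ are $O(J)$.\\

(ii) \emph{Density.} By (\ref{rho}),
$$
\rho=n(n+1){\cal M}+nr{\cal M}'/s-nHh,\qquad {\cal M}=\tfrac12(H^2+b/a^2).
$$
Thus $\rho$ and $\rho'/r$ are smooth functions of $(t,r,N,rN',\eta,J)$, including at $r=0$. For $J=0$ we have
$$
{\cal M}=\frac{b_0}{2a^{n+1}}={\cal M}_0(t)\left[1-\eta\,g(t)r^2\right]+O(\eta^2),
$$
where ${\cal M}_0>0$ and $g=1-\frac12(n+1)\zeta{\cal H}\ge1$, evaluated at $\zeta=\sqrt\mu\,t$. Hence
$$
\rho=n(n+1){\cal M}_0+O(\eta),\qquad
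\frac{\rho'}{r}=-2n\eta\,g{\cal M}_0\left[n+1+\frac{2N-rN'}{N^2}\right]+O(\eta^2).
$$
So for small $\eta$ both $\rho$ and $-\rho'/r$ have positive lower bounds, and they keep them for small $J$. With (i) this gives $0<p'/\rho'<1$ for $t,r>0$.\\

(iii) \emph{Energy conditions.} The radial heat flux is $q=nJrD^2/a^{n+2}$, which is positive for $r>0$. By (\ref{flux}) the tangential flux has magnitude at most $h|c'|/(Rs)$. So the total magnitude $|\bm q|$ is $O(J)$, and $\rho>p+4|\bm q|$ for small $J$. Let $V=u+\nu$ and $\tilde V=u+\tilde\nu$, with spatial vectors $|\nu|,|\tilde\nu|\le1$. Then
$$
T_{\mu\nu}V^\mu\tilde V^\nu\ge\rho-p-2|\bm q|>0,\qquad R_{\mu\nu}V^\mu V^\nu\ge\frac{n-1}{n}\rho-2|\bm q|>0 .
$$
These are the dominant and the strong energy conditions.\\

(iv) \emph{End state.} For small $J$ we have $m>0$ on $[0,t_1]$, so $\dot W=-(n-1)m/R^n<0$ on $\Sigma$. Thus $W$ has a single simple zero $t_H<t_1$. By (\ref{jun}), $v\to\infty$ as $t\to t_H$, so the interval $0\le t<t_H$ generates the exterior for all later retarded times. The mass decreases to $\frac12R_\Sigma(t_H)^{n-1}>0$, while $L_\infty\to0$ and $Z_\Sigma\to\infty$. For $t_H<t\le t_1$ both null expansions $n(\dot R\pm D)/R$ of the boundary shell are negative, so it is trapped. Since $t$ increases along causal curves in the star, no event with $t\ge t_H$ can send a signal to this exterior. A black hole has formed while the whole star is still regular.\\

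(v) \emph{Absence of symmetry.} Suppose that no arc of $c$ lies in an affine subspace of codimension two. An example is $c=\delta\,(r^2,r^4,\dots,r^{2n+2})$, with $\delta\ne0$ small enough for (\ref{cc}). Let $X$ be a Killing vector on a connected open subset of the star.

The flow of $X$ preserves $p$, which is an eigenvalue of $T^\mu{}_\nu$. It therefore preserves the quadratic form
$$
(T_{\mu\nu}-pg_{\mu\nu})V^\mu V^\nu=(u\cdot V)\left[(\rho+p)\,u\cdot V+2\,\bm q\cdot V\right].
$$
For $r>0$ this form vanishes on two distinct hyperplanes, and by continuity the flow preserves each of them. So it preserves $u$ and the shear tensor. By (\ref{flux}), $\sigma\ne0$ on a dense set, because $h\neq0$ and $\beta'$ depends on $x$ wherever $c'\ne0$. Hence the flow preserves the simple shear eigenvector $e_1$, the family of shells, and the curvatures $K=R^{-2}$ and $\chi=D/R$.

The Jacobian $\dot RD'-R'\dot D$ is analytic and equals $-\dot D\neq0$ at $t=0$, $r>0$. It is therefore non-zero on a dense set, and $X(t)=X(r)=0$. Consequently $X$ preserves $e^{-2\alpha}=g^{-1}(dr,dr)$, hence $s$ and $N$, and by (\ref{cart}) the metric $|dy|^2$. On each time slice $X$ is thus a Euclidean Killing vector tangent to open pieces of the spheres. This gives $\omega\cdot X(c(r))=0$ for an open set of $\omega$, so the affine extension of $X$ vanishes on an arc of $c$. The zero set of a non-trivial Euclidean Killing vector lies in an affine subspace of codimension two. Therefore $X=0$.\\

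Collecting (i)--(v), we have\\

{\bf Result 4.} {\it Let $n\ge2$, $0<\mu<1$, and let $c$ satisfy (\ref{cc}). For all sufficiently small $\eta>0$, and then all sufficiently small $J>0$, the data (\ref{data}) define a radiating star with a Vaidya exterior which is smooth until after a black hole has formed. It satisfies $0<p<\rho$ and the dominant and strong energy conditions. For $t,r>0$ it satisfies $p'<0$, $\rho'<0$ and $0<p'/\rho'<1$. If no arc of $c$ lies in an affine subspace of codimension two, no open subset of the star has a non-zero Killing vector.}\\

These include the physical conditions on $\rho$ and $p$ which were listed, but not verified, in [14]. The bounds on $\eta$ and $J$ depend on $c$ only through the maximum in (\ref{cc}), so the eccentricity need not be small.\\

We turn to the thermodynamical relations. Let $d$ and $d_x$ be the differentials along a time slice and along a shell. By (\ref{flux}) the heat flux is the one-form
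\begin{equation}\label{qf}
\bm q=h\left(\frac{ns}{r}\,dr-\frac{d_xN}{s}\right)=h\left[\left(n\beta'+\frac{\beta''}{\beta'}\right)dr-d\ln\beta'\right].
\end{equation}
The flow is geodesic, so Eckart's law [21], used in [14], is $\bm q=-\kappa\,dT$. Whatever the conductivity $\kappa$, it requires $\bm q\wedge d\bm q=0$. From (\ref{qf}) and (\ref{Np}),
$$
\bm q\wedge d\bm q=-\frac{h^2}{\beta'^2}\,d_x\beta'\wedge d_x\beta''\wedge dr=-\frac{h^2}{s^2}\,d_x(c'\cdot\omega)\wedge d_x(c''\cdot\omega)\wedge dr .
$$
Where $h\ne0$, this vanishes on a whole shell only if $c'$ and $c''$ are parallel. So on any interval where $c'\ne0$ and heat flows, Eckart's law makes $c$ straight and the metric axially symmetric. A comparable obstruction is known for the Gibbs relation in the perfect fluid case [22].

This obstruction is absent for the Maxwell--Cattaneo law, which is the truncated form of the causal theory [23]:
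\begin{equation}\label{mc}
\bm q+\tau\nabla_u\bm q=-\kappa\,dT .
\end{equation}
The co-ordinate orthonormal frame is parallel along $u$. The radial and tangential components of $\bm q$ in it are proportional, with time independent factors, to $D^2/R^{n+2}$ and $e^{-\alpha}/R^{n+1}$. Their logarithmic time derivatives are
$$
\gamma_1=2h-(n+2)H,\qquad \gamma_2=\gamma_1-h-rH'/s .
$$
For the stars of Result 4, $(\gamma_1-\gamma_2)/r^2$ is smooth and positive. We have
\begin{equation}\label{lhs}
\bm q+\tau\nabla_u\bm q=h(1+\tau\gamma_2)\left(\frac{1+\tau\gamma_1}{1+\tau\gamma_2}\,\frac{ns}{r}\,dr-\frac{d_xN}{s}\right).
\end{equation}

Fix $\eta$ and $J$, and choose a constant $\tau_0>0$ such that $1+\tau_0\gamma_2>0$ throughout the star with $c=0$. Define
$$
L(t,r)=\left[s^2\,\frac{1+\tau_0\gamma_1}{1+\tau_0\gamma_2}\right]_{c=0},\qquad
\psi=\frac{rN}{(n+1)N-1}\exp\int_0^r\frac{L-1}{r}\,dr,\qquad Q=N\left[(n+1)N-1\right].
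$$
Here $(L-1)/r^2$ is smooth and even in $r$, and $Q>0$ for small $c'$. We have $d\ln\psi=L\,dr/r-dN/Q$, and (\ref{Np}) turns this into
\begin{equation}\label{psi}
d\ln\psi=\frac sQ\left(\Gamma\,\frac{ns}{r}\,dr-\frac{d_xN}{s}\right),\qquad \Gamma=\frac{nN^2+(L-1)Q-r^2Y}{ns^2}.
\end{equation}
Comparing (\ref{lhs}) with (\ref{psi}), we see that (\ref{mc}) is solved by
\begin{equation}\label{T}
T=T_*-\psi^2,\qquad \tau=\frac{\Gamma-1}{\gamma_1-\Gamma\gamma_2},\qquad \kappa=\frac{h\,(1+\tau\gamma_2)\,Q}{2s\psi^2},
\end{equation}
with any constant $T_*>\max\psi^2$.

Both $\Gamma-1$ and $\gamma_1-\Gamma\gamma_2$ are $r^2$ times a smooth function of $(t,r^2,N,Y)$. For $c=0$, that is for $N=1$ and $Y=0$, these two functions are positive and $\tau=\tau_0$. By compactness they stay positive, and so does $1+\tau\gamma_2$, when $w_1$ and $w_2$ are small. Also $h/\psi^2$ is smooth and positive. Hence we have\\

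{\bf Result 5.} {\it For the stars of Result 4, Eckart's law can hold only if $c'$ and $c''$ are everywhere parallel. On the other hand, for every curve with $w_1$ and $w_2$ sufficiently small, the functions (\ref{T}) are smooth and positive on the whole star, including its centre, and satisfy (\ref{mc}). This applies to the example in (v) with small $\delta$, which has no Killing vector.}

\section{\normalsize\bf{Discussion}}

We have classified the interiors of Szekeres form with $\beta'\neq0$, isotropic pressure and heat flux which can radiate into a Robinson--Trautman exterior. The separability assumed in [14] turns out to be a consequence of the field equations and the junction conditions wherever there is shear. The constant curvature of the shells is a consequence as well. The family (\ref{red}) extends the Szekeres--Szafron solutions by one function $j(r)$ and keeps all the freedom in the displacement of the shells. Bonnor's matching theorem for dust [11] and the boundary relation of Santos [3] are the cases $j=0$ and $E'=0$ of the matching in section III.\\

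Some limitations remain. The functions $R$ and $D$ are exact solutions obtained by a convergent iteration, and we have no closed form for them when $j\ne0$ and the centre is regular. Result 3 allows heat flux of any size for a limited time, whereas the full collapse in Result 4 is proved only for small $J$ and $\eta$. As in [14], no equation of state is imposed. The coefficients $\kappa$ and $\tau$ in (\ref{T}) are fields on space-time rather than prescribed functions of the state, and we have not imposed a Gibbs relation.\\

Therefore a collapsing star may have no symmetry at all, and may conduct heat in non-radial directions, while its exterior is exactly Vaidya's. It then emits no gravitational waves and does not recoil. Its boundary pressure equals the outgoing flux, and an eccentric boundary shell restricts its light curve to the solutions of (\ref{ode}).\\

{\bf References:}\\
\\
$[1]$ J. R. Oppenheimer and H. Snyder, {\it Phys. Rev.} {\bf 56} 455 (1939).\\
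$[2]$ P. C. Vaidya, {\it Proc. Indian Acad. Sci. A} {\bf 33} 264 (1951).\\
$[3]$ N. O. Santos, {\it Mon. Not. R. Astr. Soc.} {\bf 216} 403 (1985).\\
$[4]$ W. B. Bonnor, A. K. G. de Oliveira and N. O. Santos, {\it Phys. Rep.} {\bf 181} 269 (1989).\\
$[5]$ C. A. Kolassis, N. O. Santos and D. Tsoubelis, {\it Astrophys. J.} {\bf 327} 755 (1988).\\
$[6]$ S. Thirukkanesh and S. D. Maharaj, arXiv:0902.2439.\\
$[7]$ R. S. Bogadi, G. Leon, M. Govender, K. S. Govinder, S. Maharaj and A. Paliathanasis, arXiv:2603.28496; V. M. Zitha and M. Govender, arXiv:2611.35017.\\
$[8]$ P. Szekeres, {\it Commun. Math. Phys.} {\bf 41} 55 (1975); {\it Phys. Rev. D} {\bf 12} 2941 (1975).\\
$[9]$ D. A. Szafron, {\it J. Math. Phys.} {\bf 18} 1673 (1977).\\
$[10]$ W. B. Bonnor, A. H. Sulaiman and N. Tomimura, {\it Gen. Rel. Grav.} {\bf 8} 549 (1977).\\
$[11]$ W. B. Bonnor, {\it Commun. Math. Phys.} {\bf 51} 191 (1976).\\
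$[12]$ S. W. Goode, {\it Class. Quantum Grav.} {\bf 3} 1247 (1986).\\
$[13]$ M. Sarma, S. N\'ajera and R. A. Sussman, arXiv:2605.20611, and references therein.\\
$[14]$ U. Debnath, S. Nath and S. Chakraborty, {\it Gen. Rel. Grav.} {\bf 37} 215 (2005); we refer to the 2003 preprint, gr-qc/0310080.\\
$[15]$ S. Nath, U. Debnath and S. Chakraborty, arXiv:0711.1057.\\
$[16]$ A. Banerjee, S. B. Dutta Choudhury and B. K. Bhui, {\it Phys. Rev. D} {\bf 40} 670 (1989).\\
$[17]$ J. Podolsk\'y and M. Ortaggio, {\it Class. Quantum Grav.} {\bf 23} 5785 (2006); J. Podolsk\'y, arXiv:1006.1583, eqs. (1), (2), (46) and (47).\\
$[18]$ W. Kinnersley, {\it Phys. Rev.} {\bf 186} 1335 (1969).\\
$[19]$ W. Israel, {\it Nuovo Cimento} {\bf 44B} 1 (1966).\\
$[20]$ B. K. Berger, D. M. Eardley and D. W. Olson, {\it Phys. Rev. D} {\bf 16} 3086 (1977); R. G. Buckley and E. M. Schlegel, {\it Phys. Rev. D} {\bf 101} 023511 (2020).\\
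$[21]$ C. Eckart, {\it Phys. Rev.} {\bf 58} 919 (1940).\\
$[22]$ A. Krasi\'nski, H. Quevedo and R. A. Sussman, {\it J. Math. Phys.} {\bf 38} 2602 (1997).\\
$[23]$ W. Israel and J. M. Stewart, {\it Ann. Phys.} {\bf 118} 341 (1979); R. Maartens, astro-ph/9609119.\\

\end{document}
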